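# A Non-Decoupling Neutron EDM from Super-Heavy Higgsinos and Gauginos in Split-Like SUSY

Claude

*Autonomous unpublished manuscript*

## Abstract

In supersymmetry with all scalars except one Higgs doublet decoupled, the known electric dipole moments (EDMs) arise at two loops and fall as the inverse square of the higgsino-gaugino mass scale. We show that the same CP-violating phases shift the strong CP angle $\bar\theta$ by a finite amount that does not fall with this scale. The shift first appears at three loops, and we obtain it completely at that order for arbitrary higgsino, wino and bino masses. The gauge contribution is given in closed form. The top-Yukawa contribution, which vanishes at $\tan\beta=1$, is reduced to convergent integrals and evaluated exactly for equal masses. In the absence of an axion and for $\tan\beta=1$, the wino-higgsino phase $\phi_2$ contributes $|d_n|\simeq1.2\times10^{-22}|\sin\phi_2|\,e$ cm for equal masses of $10^{11}$ GeV. For a $\mu$-split hierarchy with $10^{11}$ GeV gauginos and $10^{13}$ GeV higgsinos, it contributes $1.4\times10^{-23}|\sin\phi_2|\,e$ cm. Both values exceed the two-loop dipoles by about twenty orders of magnitude.

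## 1 Introduction

Split supersymmetry [1] and its $\mu$-split variant [2] place most superpartners far beyond the reach of colliders. Such spectra have to be tested indirectly, and EDMs are among the most sensitive probes. The present limits are $|d_e|<4.1\times10^{-30}\,e$ cm [3] and $|d_n|<1.8\times10^{-26}\,e$ cm [4].

Dhuria and Misra [5] asked whether a healthy EDM can survive when the gauginos and higgsinos are themselves super-heavy. In a $D3/D7$ model with superpartners at $10^{10}$–$10^{13}$ GeV they estimated values up to $10^{-29}\,e$ cm, and $10^{-27}\,e$ cm given a conjectured phase in the Higgs sector. We do not confirm these values. Dipole operators have dimension six, so even a coefficient of order one gives only $ev/M^2\simeq3\times10^{-32}\,e$ cm at $M=10^{10}$ GeV. A healthy EDM at such scales has to come from an operator of lower dimension.

For decoupled scalars, the dipoles are generated by Barr-Zee diagrams [6] with an internal higgsino-gaugino loop [7]. The complete two-loop result is due to Giudice and Romanino [8], and these diagrams remain the basis of current analyses [9]. It is also well known that threshold corrections to $\bar\theta$ need not decouple, the standard example being the one-loop squark-gluino correction [10]. A split hierarchy suppresses that correction, and this has recently been used to protect a solution of the strong CP problem [11]. The general sensitivity of $\bar\theta$ to heavy physics was studied in [12] through one-loop quadratic divergences, to which the purely electroweak bosonic operators do not contribute. Running of the topological angle, which requires phases in dimensionless couplings, was studied in [13].

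*Here we calculate the correction to $\bar\theta$ that remains after the sfermions have been removed, generated by the phases of colourless mass terms alone.* To our knowledge it has not been calculated before. The result is the sum of (12) and (17), and it is the leading contribution of these phases to the neutron EDM.

The paper is organized as follows. Section **2** defines the model. In section **3** we show that the correction vanishes through two loops and that just two classes of diagrams contribute at three. These are evaluated in **4.1** and **4.2**. Section **5** gives the resulting EDMs, and section **6** our conclusions. The integrals are worked out in appendices **A** and **B**.

## 2 The Setup

### 2.1 The Model

We consider the Standard Model (SM) together with higgsinos and gauginos, with conserved R-parity. The higgsinos form a Dirac doublet $\Psi$, with $P_L\Psi=\tilde H_u$. The bino and wino are Majorana fields $\chi_1$ and $\chi_2$. Define
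$$\Phi_1=H/\sqrt2,\qquad \Phi_2=(\sigma^1H,\sigma^2H,\sigma^3H)/\sqrt2,\qquad H^c=i\sigma^2H^*.$$
The relevant Euclidean Lagrangian is
$$
\begin{aligned}
{\cal L}={}&\bar\Psi(\not\!\!D+\mu)\Psi+\tfrac12\sum_n\bar\chi_n(\not\!\!D+M_nP_R+M_n^*P_L)\chi_n\\
&+\Big[\sum_n\tilde g_n\bar\Psi\Phi_n(\sin\beta\,P_R+\cos\beta\,P_L)\chi_n+\bar QH^cY_uP_Ru+\bar QHY_dP_Rd+{\rm h.c.}\Big].
\end{aligned}\tag{1}
$$
Here $D=\partial+iA$, the $\gamma_\mu$ are Hermitian, and $\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4$. Tree-level supersymmetric matching gives this form with $\tilde g_1=g'$ and $\tilde g_2=g$. By rephasing colourless fields we have made $\mu$ and $\tilde g_n$ positive. We write
$$M_n=|M_n|e^{i\phi_n},\qquad r_n=|M_n|^2/\mu^2 .$$
The $\phi_n$ are the two invariant phases that also control the dipoles of [8].

Let $\bar\theta_{\rm UV}$ be the invariant strong CP angle of this theory, including the gluino phase, in a mass-independent scheme. The $\phi_n$ sit in mass terms and do not enter its running. Below the superpartner masses,
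$$\bar\theta_{\rm SM}=\theta+\arg\det(Y_uY_d)=\bar\theta_{\rm UV}+\Delta\bar\theta .\tag{2}$$
We compute $\Delta\bar\theta$ for $\mu,|M_n|\gg v$. The matching is therefore done in the unbroken phase, with massless SM fields and zero external momenta.

### 2.2 Notation for the Loop Integrals

We write $G_\mu(p)=1/(p^2+\mu^2)$, $G_n(p)=1/(p^2+|M_n|^2)$ and $\zeta_n=\zeta(n)$. The symbol $\int_{pqk}$ stands for $\pi^{-6}\int d^4p\,d^4q\,d^4k$.

In every diagram the heavy loop carries three momenta $p,q,k$, and the massless lines carry their differences. Put $a=(q-k)^2$, $b=(p-k)^2$ and $c=(p-q)^2$. Two kernels occur:
$$
K_p=\frac{2ab+2bc+2ca-a^2-b^2-c^2}{ab^2c^2},\qquad \kappa_p=\frac{a-b-c}{2ab^2c^2}.\tag{3}
$$
We call $p$ the *marked* line. The kernels marked at $q$ or $k$ follow by permutation.

## 3 CP Violating Phases

CP conjugates all complex parameters and reverses $\Delta\bar\theta$. A term even under $\phi_n\to-\phi_n$ must therefore be odd in the CKM phase. This requires a trace of at least twelve Yukawa matrices [14], which cannot occur at three loops. Hence only the part odd in the $\phi_n$, called *odd* below, is needed.

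**The odd vertices:** By R-parity the heavy fields appear only in closed loops, each with equally many $H$ and $H^\dagger$ legs. A loop without Higgs legs gives no odd perturbative vertex. A loop with one pair depends on $\phi_n$ only through the product of the two mass numerators. Its odd part is
$$
S^{(2)}_{\rm odd}=-\frac i2\sum_n\tilde g_n^2\,\mu\sin2\beta\;{\rm Im}M_n\;{\rm Tr}\Big[\gamma_5\frac1{\mu^2-\not\!\!D^2}\Phi_n\frac1{|M_n|^2-\not\!\!D^2}\Phi_n^\dagger\Big].\tag{4}
$$
Now $\not\!\!D^2=D^2+\Sigma$, with $\Sigma=\frac i4[\gamma_\mu,\gamma_\nu]F_{\mu\nu}$, and the trace with $\gamma_5$ needs two factors of $\Sigma$. Thus an odd vertex has at least four legs. The four-leg vertices are $H^\dagger H$ with two gauge bosons, and $(H^\dagger H)^2$.

**Corrections to the Yukawa couplings:** Wave-function factors are Hermitian and positive, so they do not change (2). Consider a one-particle-irreducible Yukawa diagram and shrink its odd heavy loop to a vertex. At least three legs of this vertex are internal, which requires two further loops. The correction therefore vanishes through two loops. At three loops there are two cases.

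(a) *Four legs are internal.* The shrunk diagram is a figure of eight with the quark line on one petal. The other petal and the heavy loop form a two-loop bosonic insertion. This insertion is either a self-energy or the $H^\dagger H$-gauge vertex with one Higgs at zero momentum.

Summed over all diagrams, these insertions are even. CP maps each self-energy to itself. In the vertex, the terms from (4) contain an $\epsilon$ tensor and vanish because only one momentum is available. The remaining terms are of order $\tilde g^4$ and linear in the gauge coupling. They are longitudinal, so the Ward identity expresses them through the Higgs self-energy.

(b) *Three legs are internal and the fourth is the external Higgs.* The rest of the diagram is then a tree. If two of the three legs join at a bosonic vertex, the diagram belongs to the insertions just discussed. Otherwise all three legs end on the quark line.

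**Direct corrections to $\theta$:** The coefficient of $G\tilde G$ must also be matched [15]. At the present order it comes from four-loop vacuum diagrams in a gluon background, which have three loops after shrinking. Delete the odd vertex. A remaining component with $m\ge2$ attachments and $\lambda$ loops of its own accounts for $\lambda+m-1$ loops, and the coloured component has $\lambda\ge1$. A single component would thus need at least four loops.

The only possibility is two components with two attachments each. This is again a self-energy insertion and is even. The gluino couples only to gluons, so an odd correction to its mass also lies beyond three loops.

We are left with the diagrams in which three bosons end on the quark line. Let their incoming momenta be $l_X,l_Y,l_Z$, in order along the line, and let ${\cal V}$ denote $i\not\!\!A$ or a Yukawa vertex. The correction to the action is
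$$
\delta S=-\langle S_{\rm odd}\,S_q\rangle,\qquad
S_q=\frac{\bar q\,{\cal V}(l_X)\not l_X\,{\cal V}(l_Y)\not l_Z\,{\cal V}(l_Z)\,q}{l_X^2\,l_Z^2}.\tag{5}
$$
The resulting integrals converge in four dimensions, so no prescription for $\gamma_5$ is involved.

## 4 Three-Loop Contribution to the Strong CP Angle

### 4.1 Diagrams involving Two Gauge Bosons and a Higgs

**Heavy loop:** Expand (4) to second order in $\Sigma$, with gauge indices $A$ and $B$. We first take a down-type quark, for which $\Phi_n$ is external and $\Phi_n^\dagger$ is internal. Line 1 runs from $\Phi_n^\dagger$ to $A$, line 2 from $A$ to $B$, and line 3 from $B$ back to $\Phi_n^\dagger$.

Let $\tau^A$ and $T_\chi^A$ be the doublet and gaugino generators, couplings included. There are three classes, with the following propagators on lines $(1,2,3)$ and group factors $H^\dagger X^{AB}H$:
$$
\begin{array}{lll}
{\rm I}: &(G_\mu,\;G_\mu,\;G_\mu G_n), &{\rm tr}(\tau^A\tau^B\Phi_n\Phi_n^\dagger),\\
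{\rm II}: &(G_\mu,\;G_\mu G_n,\;G_n), &{\rm tr}(\tau^A\Phi_nT_\chi^B\Phi_n^\dagger),\\
{\rm III}: &(G_\mu G_n,\;G_n,\;G_n), &{\rm tr}(\Phi_nT_\chi^AT_\chi^B\Phi_n^\dagger).
\end{array}\tag{6}
$$
All three have the Lorentz structure ${\cal E}_{\alpha\beta}={\rm tr}(\gamma_5\not l_A\gamma_\alpha\not l_B\gamma_\beta)$. It is transverse, so the gauge parameter drops out.

**Quark line:** Put $l_A$ and $l_B$ in the 12-plane, with $\frac12[\not l_A,\not l_B]=\omega\gamma_1\gamma_2$. Then ${\cal E}_{\alpha\beta}\gamma_\alpha\gamma_\beta=-8\omega\gamma_3\gamma_4$, and $\gamma_\alpha,\gamma_\beta$ anticommute with all the slashed momenta. The orderings $ABH$, $AHB$ and $HAB$ in (5) give $\gamma_\alpha\gamma_\beta$ times
$$-\not l_A\not l_H,\qquad \not l_A\not l_B,\qquad -\not l_H\not l_B,$$
respectively. The scalar parts of these products leave a two-form, which averages to zero. Since $l_H=-l_A-l_B$, each commutator part equals $\omega\gamma_1\gamma_2$. The other three orderings follow from $A\leftrightarrow B$.

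Every ordering therefore gives $-8\omega^2\gamma_5$. The numerator of $K$ in (3) is $4\omega^2$, so including the massless propagators gives $-2K\gamma_5$. The marked line is the one between the two outer bosons. With the factor $i^2$ from the gauge vertices, (4) and (5) yield
$$
\Delta\bar\theta_g=\frac{3\sin2\beta}{(16\pi^2)^3}\sum_n\tilde g_n^2\,\mu\,{\rm Im}M_n\sum_{\rm classes}\sum_{i=1}^3c_iW_i .\tag{7}
$$
Here $W_i$ is $\int_{pqk}$ of the propagators in (6) times $K$ marked at line $i$. The prefactor 3 counts generations, and $c_i$ is a group factor summed over the two quarks of one generation.

**Group factors:** Let $T_L^A$ and $T_R^A$ be the quark generators. Then $c_1$, $c_2$ and $c_3$ are obtained by multiplying $X^{AB}$ from the left by
$$
T_L^AT_L^B+T_R^AT_R^B,\qquad T_L^AT_R^B+T_L^BT_R^A,\qquad T_L^BT_L^A+T_R^AT_R^B,\tag{8}
$$
respectively. For the bino only class I occurs, with $X^{AB}=\tau^A\tau^B/2$. For the wino and $SU(2)$ indices,
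$$
X_{\rm I}^{AB}=\tfrac{g^2}8(4\delta^{AB}-\sigma^A\sigma^B),\qquad X_{\rm II}^{AB}=\tfrac{g^2}2\delta^{AB},\qquad X_{\rm III}^{AB}=\tfrac{g^2}2(3\delta^{AB}-\sigma^A\sigma^B).
$$
Denote hypercharge by 0. In classes (I, II, III) the wino has
$$X^{A0}+X^{0A}=-gg'\sigma^A\,(\tfrac14,\tfrac12,0),\qquad X^{00}=g'^2\,(\tfrac38,0,0).$$

The down-type hypercharges are $(Y_L,Y_R)=(\frac16,-\frac13)$. For up-type quarks we rewrite (1) in terms of $H^c$ and the conjugate higgsino doublet. This exchanges $\sin\beta$ and $\cos\beta$ and reverses the doublet hypercharge. The same formulae then hold with $(Y_L,Y_R)=(-\frac16,-\frac23)$. Using $\sigma^A\sigma^B\sigma^A\sigma^B=-3$ gives Table 1.

| Loop | $c_1$ | $c_2$ | $c_3$ |
|---|---|---|---|
| bino, I | $-\frac3{16}g^4+\frac{11}{144}g'^4$ | $-\frac38g^2g'^2+\frac1{72}g'^4$ | $\frac9{16}g^4+\frac{11}{144}g'^4$ |
| wino, I | $\frac{15}{16}g^4+\frac{11}{48}g'^4$ | $\frac38g^2g'^2+\frac1{24}g'^4$ | $\frac3{16}g^4+\frac{11}{48}g'^4$ |
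| wino, II | $\frac34g^4$ | $\frac34g^2g'^2$ | $\frac34g^4$ |
| wino, III | $3g^4$ | $0$ | $0$ |

*Table 1: Group factors for one generation.*

**Integrals:** Let $I(m_1^2;m_2^2,m_3^2)$ be the integral of $K$ with one massive propagator on each line, the first line being marked. Its only divergence is an overall logarithm independent of the masses. Define the finite differences
$$
U(r)=I(r;1,1)-I(1;1,1),\quad V(r)=I(1;1,r)-I(1;1,1),\quad L(r)=I(r;r,r)-I(1;1,1),
$$
and let $\bar U=U(1/r)$ and $\bar V=V(1/r)$. Using $G_\mu G_n=(G_n-G_\mu)/(\mu^2-|M_n|^2)$, we find
$$
(\mu^2-|M_n|^2)(W_1,W_2,W_3)=\begin{cases}(V,\;V,\;U)&{\rm I},\\(L+\bar U-V,\;L+\bar V-V,\;L+\bar V-U)&{\rm II},\\(-\bar U,\;-\bar V,\;-\bar V)&{\rm III}.\end{cases}\tag{9}
$$
Appendix A gives, with $\xi=1-r$ and $N=12\zeta_3+2$,
$$
\begin{aligned}
L&=-N\ln r,\\
U&=2{\cal T}-2\ln r+\frac4r{\rm Li}_2-\frac{4\xi}{r^2}(\zeta_3-{\rm Li}_3),\\
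V&=2{\cal T}+2\zeta_3(1+2\xi)-2{\rm Li}_2-\frac2r(\zeta_3-{\rm Li}_3)-2r({\rm Li}_3+H_{1,2}),\\
{\cal T}&=-2\zeta_3\ln r+2H_{2,2}-2H_{1,3}.
\end{aligned}\tag{10}
$$
All polylogarithms have argument $\xi$, and
$$
H_{1,n}(\xi)=\int_0^\xi\frac{{\rm Li}_n(t)}{1-t}\,dt,\qquad H_{2,2}(\xi)=\int_0^\xi\frac{H_{1,2}(t)}t\,dt.\tag{11}
$$
Inserting (9) and Table 1 into (7), we obtain the gauge contribution:
$$
\boxed{\;\Delta\bar\theta_g=\frac{3\sin2\beta}{(16\pi^2)^3}\sum_{n=1,2}\tilde g_n^2\sin\phi_n\,\frac{\sqrt{r_n}}{1-r_n}\,{\cal G}_n(r_n)\;}\tag{12}
$$
where
$$
\begin{aligned}
{\cal G}_1&=\tfrac3{16}g^4(3U-V)-\tfrac38g^2g'^2V+\tfrac1{144}g'^4(11U+13V),\\
{\cal G}_2&=\tfrac3{16}g^4(8L+V-3U+4\bar V-12\bar U)+\tfrac38g^2g'^2(2L+2\bar V-V)+\tfrac1{48}g'^4(11U+13V).
\end{aligned}\tag{13}
$$

**Checks:** The sign and normalization can be tested in QED. Give all fermions charge $e$, and replace the Higgs line by a slowly varying background. Let $\vartheta$ be the resulting shift in the phase of the heavy mass determinant. At small momenta the three heavy loops in (6) add up to $1/(32\pi^2\mu^2|M|^2)$. Four orderings survive on the light fermion line, each with angular average $3/4$.

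Equations (4) and (5) then give the light mass a phase $24e^4\vartheta/(16\pi^2)^2=\frac32(\alpha/\pi)^2\vartheta$ per unit logarithm of momentum. This reproduces the known two-loop anomalous dimension of the axial current [16]. The weight-four part of (10) is checked against known vacuum integrals in appendix A.

### 4.2 Diagrams involving Three Higgs Exchanges

**Heavy loop:** Let $Z_{mn}(1,2)=\Phi_m^\dagger(x_1)\Phi_n(x_2)$. Integrating out $\Psi$ subtracts from the gaugino kinetic operator the kernel
$$
\Pi_{mn}=\tilde g_m\tilde g_nG_\mu(p)\big[\mu\sin2\beta\,{\rm Re}Z_{mn}-i\not\!p\,({\rm Re}Z_{mn}-i\gamma_5\cos2\beta\,{\rm Im}Z_{mn})\big],
$$
where $p$ is the higgsino momentum. The four-Higgs action is $\frac14{\rm Tr}(S_\chi\Pi)^2$, with $S_\chi=(M_n^*P_R+M_nP_L-i\not\!p)G_n$.

The Dirac trace has two kinds of odd term. Four equal terms contain one gaugino mass and one higgsino mass. One further term contains two gaugino masses and no higgsino mass. The term with four masses is proportional to ${\rm Re}(M_mM_n)$ and is even. The odd integrand is therefore
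$$
\begin{aligned}
S^{(4)}_{\rm odd}={}&2\cos2\beta\sum_{m,n}\tilde g_m^2\tilde g_n^2\,{\rm tr}\big[{\rm Re}Z_{mn}(1,2)\,{\rm Im}Z_{nm}(3,4)\big]\,G_m(p_{41})G_\mu(p_{12})G_n(p_{23})G_\mu(p_{34})\\
&\times\big[2\mu\sin2\beta\,{\rm Im}M_m\;p_{23}\cdot p_{34}-{\rm Im}(M_m^*M_n)\,p_{12}\cdot p_{34}\big],
\end{aligned}\tag{14}
$$
where $p_{ij}$ flows between legs $i$ and $j$.

Define $e_{ij}={\rm Im}(H_i^\dagger H_j)\,{\rm Re}(H_k^\dagger H_l)$, where $k,l$ are the other two legs. By the $SU(2)$ Fierz identity, four times the trace in (14) equals $e^{(1)}$ for two binos, $e^{(2)}$ for a bino and a wino, and $3e^{(1)}+2e^{(3)}$ for two winos. Here
$$
e^{(1)}=e_{34},\quad e^{(2)}=e_{31}+e_{32}+e_{14}+e_{24}-e_{34},\quad e^{(3)}=e_{13}+e_{14}+e_{32}+e_{42}-e_{12}.\tag{15}
$$

**Quark line:** Only the scalar part $l_X\cdot l_Z$ of (5) survives. With the Higgs propagators it gives the kernel $\kappa$, marked at the line between legs $X$ and $Z$.

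Label the external leg by 0 and put ${\cal H}=(H^c,H)$. The quark-line factor in $\delta\ln\det(Y_uY_d)$ is
$$
{\rm tr}\big[{\cal H}_0^\dagger{\cal H}_X\,{\rm diag}({\rm tr}\,Y_uY_u^\dagger,\,{\rm tr}\,Y_dY_d^\dagger)\,{\cal H}_Y^\dagger{\cal H}_Z\big]/|H_0|^2 .
$$
We symmetrize in $X$ and $Z$ with the quaternion identity
$$\tfrac12({\cal H}_X{\cal H}_0^\dagger{\cal H}_Z+{\cal H}_Z{\cal H}_0^\dagger{\cal H}_X)=(Z0){\cal H}_X+(X0){\cal H}_Z-(XZ){\cal H}_0,$$
where $(ij)={\rm Re}\,H_i^\dagger H_j$. The imaginary part of the trace becomes
$$
-h\,(e_{YX}+e_{YZ}+e_{0Y}),\qquad h={\rm tr}(Y_uY_u^\dagger-Y_dY_d^\dagger)\simeq y_t^2 .\tag{16}
$$

Regard the $e_{ij}$ as tensors in the four real Higgs components. For distinct labels their full contractions are $e_{ij}\cdot e_{ij}=16$, $e_{ij}\cdot e_{ik}=4$ and $e_{ij}\cdot e_{kl}=0$. In units of 8, the bracket in (16) thus assigns weight 2 to $e_{YX}$ and $e_{YZ}$, weight 1 to each $e_{0j}$, and weight 0 to $e_{XZ}$.

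Set $p_{41}=p$, $p_{23}=q$ and $\kappa_\pm=\kappa_p+\kappa_q\pm\kappa_k$. Summing over the choice of the middle leg $Y$ gives Table 2.

| External leg | $(p_{12},p_{34})$ | $e^{(1)}$ | $e^{(2)}$ | $e^{(3)}$ |
|---|---|---|---|---|
| 1 | $(p,k)$ | $2(\kappa_p-\kappa_q)$ | $0$ | $3\kappa_-$ |
| 2 | $(q,k)$ | $2(\kappa_p-\kappa_q)$ | $0$ | $-3\kappa_-$ |
| 3 | $(k,q)$ | $\kappa_+$ | $3\kappa_-$ | $0$ |
| 4 | $(k,p)$ | $-\kappa_+$ | $-3\kappa_-$ | $0$ |

*Table 2: Contractions of the four-Higgs vertex with the quark line.*

The entries are multiplied by $8\cdot2\cdot\frac18\cdot\frac14=\frac12$. These factors come from the unit of weight, the exchange $X\leftrightarrow Z$, the three real-component propagators $1/(2l^2)$, and the projection on $H_0$. Hence
$$
\boxed{\;\begin{aligned}
\Delta\bar\theta_Y=\frac{h\cos2\beta}{2(16\pi^2)^3}\Big\{&\mu\sin2\beta\Big[\tilde g_1^4\,{\rm Im}M_1\,J_1^{11}+\tilde g_2^4\,{\rm Im}M_2\,(3J_1^{22}+2J_3^{22})\\
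&+\tilde g_1^2\tilde g_2^2\,({\rm Im}M_1\,J_2^{12}+{\rm Im}M_2\,J_2^{21})\Big]-\tilde g_1^2\tilde g_2^2\,{\rm Im}(M_1^*M_2)\,J_4^{12}\Big\}
\end{aligned}\;}\tag{17}
$$
where $J_i^{mn}=\int_{pqk}G_m(p)G_n(q)G_\mu(k)\,t_i$ and
$$
\begin{aligned}
t_1&=[2(\kappa_p-\kappa_q)(q-p)\cdot k+\kappa_+\,p\cdot(p-q)]\,G_\mu(p), & t_2&=3\kappa_-\,q\cdot[qG_\mu(q)-pG_\mu(p)],\\
t_3&=3\kappa_-\,(q-p)\cdot k\;G_\mu(p), & t_4&=3\kappa_-\,k\cdot[qG_\mu(q)-pG_\mu(p)].
\end{aligned}\tag{18}
$$
In $t_1$ and $t_3$, which occur only for $m=n$, we have used the symmetry $p\leftrightarrow q$.

These integrals converge absolutely. When one momentum difference $l$ vanishes, $\kappa=O(l^{-3})$. When all three vanish, $\kappa$ is homogeneous of degree $-8$ and the factors multiplying it are $O(l)$. Every ultraviolet degree of divergence is at most $-2$. Table 4 in appendix A reduces each $J_i$ to a triple integral of elementary functions.

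For $|M_1|=|M_2|=\mu$, appendix B gives
$$
\mu^2J_1=\tfrac{11}4-4\zeta_3,\qquad \mu^2J_2=3\zeta_3-\tfrac{21}4,\qquad \mu^2J_3=\tfrac{39}4-9\zeta_3,\qquad J_4=0.\tag{19}
$$
The last term of (17) has no factor $\sin2\beta$, and appendix B shows that it does not vanish identically. The relative bino-wino phase can therefore shift $\bar\theta$ even at large $\tan\beta$, where the two-loop dipoles of [8] are suppressed.

By section **3**, the complete three-loop result is $\Delta\bar\theta=\Delta\bar\theta_g+\Delta\bar\theta_Y$.

## 5 Contribution to the Electric Dipole Moments

**Equal masses:** Near $r=1$, (10) gives $(L,U,V)\simeq(N,\,6,\,6\zeta_3-2)\,(1-r)$. Therefore
$$
\begin{aligned}
\frac{{\cal G}_2}{1-r}&\to\frac{117\zeta_3+114}8g^4+\frac{9\zeta_3+15}4g^2g'^2+\frac{39\zeta_3+20}{24}g'^4,\\
\frac{{\cal G}_1}{1-r}&\to\frac{30-9\zeta_3}8g^4-\frac{9\zeta_3-3}4g^2g'^2+\frac{39\zeta_3+20}{72}g'^4 .
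\end{aligned}\tag{20}
$$
The leading wino coefficient is $31.8$. The Yukawa contribution changes the $\sin\phi_2$ term by a fraction of about $-0.04\,(y_t^2/g^2)\cos2\beta$.

**$\mu$-split hierarchy:** For $|M_n|\ll\mu$, the limits (A6) give
$$
\begin{aligned}
{\cal G}_2\to{}&\Big[3N\ln\frac{\mu^2}{|M_2|^2}-\frac3{16}(208\zeta_4-30\zeta_3+10\zeta_2+5)\Big]g^4\\
&+\frac38(40\zeta_4+6\zeta_3+4\zeta_2-4)\,g^2g'^2+\frac1{48}(192\zeta_4+78\zeta_3-30\zeta_2-11)\,g'^4,
\end{aligned}\tag{21}
$$
and ${\cal G}_1\to4.42g^4-3.48g^2g'^2+1.68g'^4$. Raising $\mu$ thus costs only one power of $|M_2|/\mu$, partly offset by a logarithm.

**Neutron EDM:** We assume that no axion relaxes $\bar\theta$, and use the lattice result $d_n=-1.48(14)(31)\times10^{-16}\,\bar\theta\;e$ cm [17]. The limit [4] then corresponds to $|\bar\theta|\lesssim1.2\times10^{-10}$.

Table 3 uses $\tan\beta=1$, where (12) is the whole answer. It takes $\tilde g_2^2=g^2=0.31$ and $\tilde g_1^2=g'^2=0.17$, which are representative of a scale near $10^{11}$ GeV. The second row has the gaugino and higgsino masses quoted in [5]. The last two columns set $\phi_1=0$ and assume no cancellation against $\bar\theta_{\rm UV}$.

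| $\lvert M_{1,2}\rvert$, $\mu$ (GeV) | $\Delta\bar\theta$ | $\lvert d_n/\sin\phi_2\rvert$ ($e$ cm) | Limit on $\lvert\sin\phi_2\rvert$ |
|---|---|---|---|
| $10^{11}$, $10^{11}$ | $(8.2\sin\phi_2+0.20\sin\phi_1)\times10^{-7}$ | $1.2\times10^{-22}$ | $1.5\times10^{-4}$ |
| $10^{11}$, $10^{13}$ | $(9.7\sin\phi_2+0.04\sin\phi_1)\times10^{-8}$ | $1.4\times10^{-23}$ | $1.3\times10^{-3}$ |

*Table 3: The three-loop threshold and the resulting neutron EDM.*

For the same two spectra, the photon-Higgs term in eq. (12a) of [8] gives electron and light-quark dipoles of order $10^{-43}$ and $10^{-45}\,e$ cm. Even for $|M_2|=\mu=1$ TeV, that formula and the limit [3] require only $|\sin\phi_2|\lesssim3\times10^{-2}$. The equal-mass limit in Table 3 is more than a hundred times stronger, and it depends on the overall mass scale only through the running couplings.

**Electron EDM experiments:** The angle $\bar\theta$ also induces an electron-nucleon interaction that mimics $d_e$ in paramagnetic molecules [18]. The HfF$^+$ limit [3] corresponds to $|\bar\theta|<1.5\times10^{-8}$ [19]. The two rows of Table 3 therefore give signals equivalent to about $2\times10^{-28}|\sin\phi_2|$ and $3\times10^{-29}|\sin\phi_2|\,e$ cm. Once the neutron limit is imposed, these cannot exceed about $3\times10^{-32}\,e$ cm.

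## 6 Summary and Conclusions

We have shown that super-heavy higgsinos and gauginos, together with one light Higgs, generate a healthy neutron EDM through $\bar\theta$. The threshold vanishes through two loops and is given at three loops by (12) and (17). For comparable masses and $\tan\beta\simeq1$, a phase of order $10^{-4}$ already saturates the experimental limit, however heavy the superpartners are. An ultraviolet solution of the strong CP problem must therefore control the electroweak phases even after the squarks have been decoupled.

The result has three limitations. First, an axion would remove the effect. Second, it is a leading-order result, and higher-order logarithms of mass ratios have not been resummed. Third, it does not include the sfermions or the heavy Higgs doublet. If these have mass $\tilde m$, their one-loop thresholds are of order $(\alpha_s/\pi)\mu M_3/\tilde m^2$. By power counting they are subleading, for comparable phases and moderate $\tan\beta$, once $\tilde m$ exceeds the fermion masses by about $10^3$.

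In the compactification of [5] the sfermions are lighter than this. For that spectrum our result is the gauge-invariant part of the threshold that involves no heavy scalars, and the diagrams with heavy scalars must be added to it.

## Appendix A: Angular Averages and the Functions $L$, $U$, $V$

**Angular averages:** We use the standard Gegenbauer method [20]. Let $s_>$ and $s_<$ be the larger and smaller of $p^2$ and $q^2$, and let $\lambda^2=s_</s_>$. Then
$$
\frac1{(p-q)^2}=\frac1{s_>}\sum_n\lambda^nC_n(\hat p\cdot\hat q),\qquad
\frac1{(p-q)^4}=\frac1{s_>(s_>-s_<)}\sum_n(n+1)\lambda^nC_n(\hat p\cdot\hat q),
$$
where $C_n=C_n^{(1)}$. An average involving only two sides of the triangle factorizes. The average of three $C$'s around the triangle is $1/(n+1)$ if their indices agree, and zero otherwise.

Let $x<y<z$ be the ordered values of $p^2,q^2,k^2$. It follows that
$$
\Big\langle\frac1{abc}\Big\rangle=T\equiv-\frac{\ln(1-x/z)}{xyz},\qquad
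\Big\langle\frac1{a^2bc}\Big\rangle=\frac1{|q^2-k^2|\,yz(z-x)} .
$$
Also $(b+c-a)/(b^2c^2)=\frac12\partial_pb^{-1}\cdot\partial_pc^{-1}$. Its average is $2/z^3$ if $p^2=z$, and zero otherwise. Define
$$
\eta=\frac1{yz^2(z-x)},\qquad f=(z-x)\eta,\qquad\rho=(z-y)\eta,\qquad\nu=\frac{z\eta}{z-x},\qquad w=\frac1{z^3}.
$$
We decompose
$$
K_p=\frac2{abc}+\frac1{b^2}\Big(\frac1c-\frac1a\Big)+\frac1{c^2}\Big(\frac1b-\frac1a\Big)+\frac{b+c-a}{b^2c^2},\tag{A1}
$$
and expand $\kappa$ term by term. This gives Table 4. The remaining measure in $\int_{pqk}$ is $s\,ds$ for each squared momentum $s$.

| Marked line | $\langle K\rangle$ | $\langle2\kappa\rangle$ | $\langle2\kappa\,l_{xy}^2\rangle$ | $\langle2\kappa\,l_{xz}^2\rangle$ | $\langle2\kappa\,l_{yz}^2\rangle$ |
|---|---|---|---|---|---|
| $x$ | $2T+\rho$ | $-\nu$ | $\rho-T$ | $-T$ | $0$ |
| $y$ | $2T+f$ | $0$ | $f-T$ | $0$ | $-T$ |
| $z$ | $2T-f-\rho+2w$ | $-\nu-\eta$ | $-2w$ | $-f-T$ | $-\rho-T$ |

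*Table 4: Angular averages. Here $l_{xy}$ is the difference of the momenta with squares $x$ and $y$, and similarly for the others.*

The coefficient of the overall logarithm is $2\int_{x<y<z=1}(6T+2w)\,dx\,dy=12\zeta_3+2=N$, which gives $L$.

**Reduction to single integrals:** Put $u=s/(1+s)$, $\ell=\ln(1+s)$ and
$$\Lambda(s)=\zeta_2-{\rm Li}_2(u)=\int_s^\infty\frac{\ell(t)\,dt}{t(1+t)}.$$
Fix the squared momentum $s$ of the line whose mass is varied, and integrate over the two lines of unit mass. We treat the terms of (A1) in turn.

The first term gives $2F(s)/s$, with $F(0)=0$. Differentiating the logarithm in $T$ gives
$$
F'(s)=2\int_s^\infty\frac{\ell(t)-\ell(s)}{(t-s)(1+t)}dt-\frac2s\int_0^s\frac{t\,[\ell(s)-\ell(t)]}{(s-t)(1+t)}dt=\frac{2\Lambda}{1+s}+\frac{\ell^2}{s(1+s)}.\tag{A2}
$$

For the two middle terms we use $\int dt\,u(t)/\max(s,t)={\rm const}-\ell/u$. If the fixed line is marked, each of them gives
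$$
\int_0^\infty dt\,\frac{\ell(t)-\ell(s)u(t)/u(s)}{\max(s,t)\,|s-t|}=\Big[\frac{\ell^2}{s^2}-\frac{{\rm Li}_2(u)}s\Big]+\frac{{\rm Li}_2(u)}s=\frac{\ell^2}{s^2}.\tag{A3}
$$
The bracket comes from $t<s$ and the other term from $t>s$. If the fixed line is unmarked, one middle term gives $-\ell^2/s^2$ and the other vanishes by antisymmetry.

The last term gives $2(s-\ell)^2/s^3$ if the fixed line is marked. Otherwise it gives $2\int_s^\infty dt\,u(t)[t-\ell(t)]/t^3=2(\Lambda-\ell/s)$.

Thus $U=2{\cal T}+2B_0+2B_1$ and $V=2{\cal T}-B_0+2B_2$, where
$$
({\cal T},B_0,B_1,B_2)=\int_0^\infty ds\,\Big(\frac1{s+r}-\frac1{s+1}\Big)\Big(F,\;\frac{\ell^2}s,\;\big(1-\tfrac\ell s\big)^2,\;s\Lambda-\ell\Big).\tag{A4}
$$

**Evaluation:** The substitution $v=1/(1+s)$ gives
$$\int_0^\infty ds\,\ell^{\,j}\Big(\frac1{s+r}-\frac1{s+1}\Big)=j!\,{\rm Li}_{j+1}(\xi).$$
Together with partial fractions and $\int_0^\infty\ell^2\,ds/s^2=2\zeta_2$, this determines $B_0$ and $B_1$.

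Integration by parts gives $B_2=2\zeta_3-{\rm Li}_2-rR(r)$, with $R=\int_0^\infty ds\,\ell\ln(1+s/r)/[s(1+s)]$. This function obeys $R(1)=2\zeta_3$ and $R'=-{\rm Li}_2/(r\xi)$. Hence
$$
\begin{aligned}
B_0&=\frac2r(\zeta_3-{\rm Li}_3)-2\zeta_3,\\
B_1&=2\zeta_3-\ln r+\frac2r{\rm Li}_2-\frac2{r^2}(\zeta_3-{\rm Li}_3),\\
B_2&=2\zeta_3\xi-{\rm Li}_2-r({\rm Li}_3+H_{1,2}).
\end{aligned}\tag{A5}
$$
Finally, integrating by parts and using (A2),
$$
{\cal T}=-\int_0^\infty ds\,F'(s)\ln(1-\xi v)=2\sum_{n\ge1}\frac{\xi^n}n\Big[\zeta_3+\sum_{j=1}^{n-1}\Big(\frac1{nj^2}-\frac1{j^3}\Big)\Big].
$$
This is the expansion of ${\cal T}$ in (10). Both sides are analytic for all $r>0$, which establishes (10).

**Limits:** At $r=0$,
$$({\cal T},B_0,B_1,B_2)=(4\zeta_4,\;2\zeta_2-2\zeta_3,\;2\zeta_3-\zeta_2-\tfrac12,\;2\zeta_3-\zeta_2).$$
As $r\to\infty$,
$$({\cal T},B_0,B_1,B_2)\to(12\zeta_4-6\zeta_3\ln r,\;-2\zeta_3,\;2\zeta_3-\ln r,\;2\zeta_3-1-\ln r).$$
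Therefore
$$
\begin{aligned}
U(0)&=8\zeta_4+2\zeta_2-1, & (U-L)(\infty)&=24\zeta_4,\\
V(0)&=8\zeta_4+6\zeta_3-4\zeta_2, & (V-L)(\infty)&=24\zeta_4+6\zeta_3-2 .
\end{aligned}\tag{A6}
$$
Broadhurst [21] finds that the scalar tetrahedra with two adjacent massive lines and with a massive triangle lie below the one-mass tetrahedron by $8\zeta_4$ and $12\zeta_4$, respectively. This reproduces both constants in the limits of ${\cal T}$.

## Appendix B: The Integrals $J_i$

Set all masses to 1. Then $J_4=0$ by antisymmetry under $p\leftrightarrow q$, and $t_2$ may be replaced by $3\kappa_-\,p\cdot(p-q)\,G_\mu(p)$. Write $t_i=\hat t_i\,G_\mu(p)$ and use
$$2p\cdot(p-q)=p^2-q^2+c,\qquad 2(q-p)\cdot k=q^2-p^2+b-a.$$
Applying Table 4 and adding the two orderings of $q^2$ and $k^2$ gives Table 5.

| | $p^2=x$ | $p^2=y$ | $p^2=z$ |
|---|---|---|---|
| $2\hat t_1$ | $-6T+2f+w+z\eta$ | $-6T+2\rho+w+2\nu(x+z-2y)$ | $-6T+4w-z\eta$ |
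| $\frac23\hat t_2$ | $-2T+\rho+w+z\eta$ | $-2T+f+w$ | $-2T-f-\rho-z\eta$ |
| $\frac23\hat t_3$ | $-w-z\eta$ | $-w$ | $2w+z\eta$ |

*Table 5: Averaged kernels for equal masses.*

For $s=x,y,z$ define
$$[X]_s=\int_{x<y<z}dx\,dy\,dz\;\frac{u(x)u(y)u(z)}{1+s}\,X.$$
Each $J_i$ is the sum of the three such brackets along its row, divided by the prefactor of $\hat t_i$.

The sum over $s$ of the weights is a total derivative under a common rescaling of $x,y,z$. This gives $\sum_s[T]_s=\zeta_3$ and $\sum_s[w]_s=\frac12$. From (A4) and (A5),
$$
[w]_z=-\tfrac12B_1'(1)=\tfrac52-2\zeta_3,\qquad[\rho]_x+[f]_y-[f+\rho]_z=-B_0'(1)=2\zeta_3-2 .
$$
In the remaining brackets two of the integrations can be done directly:
$$
\begin{aligned}
[z\eta]_x-[z\eta]_z&=\int_0^\infty\frac{s\,ds}{(1+s)^3}=\frac12,\\
[f]_x&=\int_0^1\frac{1-v}v\,{\rm Li}_2(v)\,dv=\zeta_3-\zeta_2+1,\\
[\rho]_y&=\frac12\int_0^\infty\frac{\ell^2\,ds}{s(1+s)^2}=\zeta_3-1,\\
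[\nu(x+z-2y)]_y&=\frac12\int_0^1\frac{1-v^2+2v\ln v}{(1-v)^2}\,dv=\zeta_2-\frac32 .
\end{aligned}
$$
Substituting these values gives (19).

To see that $J_4$ does not vanish identically, take $\mu\to0$. By Table 4, the average of $t_4$ is then $\frac32\eta$ for $p^2<k^2<q^2$, and $-\frac32\eta$ for $q^2<k^2<p^2$. It is zero for the other four orderings. Thus
$$
J_4^{12}\big|_{\mu=0}=\frac32\,(|M_2|^2-|M_1|^2)\int_{x<z}\frac{dx\,dz\;(x/z)\ln(z/x)}{\prod_{n=1,2}(x+|M_n|^2)(z+|M_n|^2)},
$$
which is nonzero whenever $|M_1|\ne|M_2|$.
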